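\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gJ}{\mathrel{\mathcal{J}}}

\begin{document}

\title{Homogeneous regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable semigroup is homogeneous if each isomorphism between finitely generated subsemigroups is the restriction of an automorphism. We classify all homogeneous regular semigroups, modulo the homogeneous groups. Every such semigroup is shown to be completely regular, and to be either completely simple or periodic. Quinn-Gregson's classification of homogeneous bands is the case in which all subgroups are trivial.
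\end{abstract}

\maketitle

\section{Introduction}

A countable structure is \emph{homogeneous} when each isomorphism from one finitely generated (f.g.) substructure onto another is the restriction of an automorphism. Such a structure is determined by its f.g.\ substructures. If it is also uniformly locally finite and of finite signature, then it is $\aleph_0$-categorical and eliminates quantifiers \cite{Hodges}. The homogeneous graphs \cite{LW}, posets \cite{Schmerl}, semilattices \cite{Droste,DKT} and finite groups \cite{CF} are all known. Homogeneous groups have not been classified in general, so for a class of semigroups containing the groups one seeks a classification modulo groups.

The systematic study of homogeneous semigroups is due to Quinn-Gregson \cite{QT}. In \cite{QB} he classified the homogeneous bands. In \cite{QI} he treated inverse semigroups. There he reduced the periodic Clifford case to connecting morphisms which are trivial or surjective, and solved it for commutative semigroups. In \cite{QC} he classified, modulo groups, the completely simple semigroups which are homogeneous in the \emph{unary signature}, where inversion is a basic operation. That paper also describes the finite homogeneous regular semigroups, and proposes the completely regular case as the next goal.

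Here we classify the homogeneous \emph{regular} semigroups modulo groups, with no further hypothesis (Theorem \ref{main}). We prove that they are completely regular. Those which are not completely simple are periodic, and we list them explicitly in terms of homogeneous semilattices and periodic homogeneous completely simple semigroups. The two signatures agree on periodic semigroups, so this also settles the periodic case of the problem proposed in \cite{QC}. We do not assume the classification of bands, which is recovered as a special case.

Three families in the list have no counterpart among bands. In one, Green's relation $\mathcal H$ is not a congruence. Another contains Clifford semigroups whose connecting morphisms have non-central kernels. The third is built from completely simple semigroups with exactly four idempotents.

Several ideas come from the papers above. From \cite{QB} we take the use of spined products, the division into image-trivial and surjective connecting morphisms, and the arguments for Lemma \ref{sides}. A special case of Lemma \ref{interp} is implicit in the last section of \cite{QB}. Proposition \ref{split} extends a decomposition from \cite{QI}. The effect of elements of infinite order, which enters Theorem \ref{CR} and Proposition \ref{CS}, is studied in the last sections of \cite{QI,QC}. The main new steps are the proof of complete regularity, a short argument replacing the analysis of non-normal bands (Proposition \ref{cover}), and the control of the maximal subgroups by centralisers.

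Section 2 gives the background and two ways of combining homogeneous semigroups. Section 3 reduces the problem to periodic completely regular semigroups, whose maximal subgroups are studied in Section 4. Section 5 treats strong semilattices of completely simple semigroups. Section 6 deals with the remaining case and states the classification. All structures are countable, maps are written on the right, and `homogeneous' means homogeneous as a semigroup unless we say otherwise.

\section{The theory of completely regular semigroups}

Standard facts may be found in \cite{CP,Howie,PR}. We write $E(X)$ for the set of idempotents in $X$, and $\langle X\rangle$ for the subsemigroup generated by $X$. For subsets $A,V$ we write $A\ge V$ if $av=va=v$ for all $a\in A$ and $v\in V$. On idempotents this is the natural order.

The \emph{age} of a semigroup is the class of f.g.\ semigroups which embed in it. By Fra\"iss\'e's Theorem \cite{Hodges}, homogeneous semigroups with the same age are isomorphic. Moreover, a non-empty class of finite semigroups which is closed under isomorphisms and subsemigroups, and has the joint embedding and amalgamation properties, is the age of a homogeneous semigroup, its \emph{Fra\"iss\'e limit}.

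A semigroup $S$ is \emph{completely regular} if each $a\in S$ lies in a subgroup. We denote the identity of this subgroup by $a^0$, and the order of $a$ in it by $o(a)$. Such an $S$ is a semilattice $Y$ of completely simple semigroups $S_\alpha$, its \emph{components}. We call the elements of $Y$ \emph{levels}. If $S$ is periodic, then each subsemigroup is completely regular and inherits its Green's relations from $S$. For a set of primes $\pi$ with complement $\pi'$, a \emph{$\pi$-element} is one whose order involves only primes from $\pi$.

Let $C$ be completely simple and $e\in E(C)$. The \emph{rows} and \emph{columns} of $C$ are its $\mathcal R$-classes and $\mathcal L$-classes. They are indexed by the left zero semigroup $E(L_e)$ and the right zero semigroup $E(R_e)$, respectively. The products $ux\in H_e$, with $u\in E(R_e)$ and $x\in E(L_e)$, are the \emph{entries} at $e$. They form a normalised Rees matrix for $C$. We write $a\mapsto\bar a$ for the map onto the greatest group image $\bar C$; it is surjective on $H_e$. Rees' Theorem gives the following.

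\begin{enumerate}[label=(C\arabic*)]
\item $C$ is a \emph{rectangular group} $I\times H_e\times\Lambda$, with $I$ left zero and $\Lambda$ right zero, if and only if all entries equal $e$. Subsemigroups, congruences and morphisms of periodic rectangular groups split along the three factors. So a periodic rectangular group over a homogeneous group is homogeneous.
\item If $H_e=G'\times G''$, where $G'$ is a $\pi$-group containing the entries and $G''$ is a $\pi'$-group, then $C\cong C'\times G''$, where $C'$ is the set of $\pi$-elements of $C$.
\end{enumerate}

We call $S$ \emph{normal} if below each idempotent there is exactly one idempotent in each lower component. In that case $S$ is a strong semilattice $[Y;S_\alpha;\psi_{\alpha,\beta}]$, where $a\psi_{\alpha,\beta}=af=fa$ for the idempotent $f\in S_\beta$ below $a^0$ \cite[Theorem IV.1.6]{PR}. Subsemigroups of a periodic normal semigroup are normal, and the components of a f.g.\ one are f.g.

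For arbitrary completely regular $S$ and $\alpha\ge\beta$, there is a morphism $\phi_{\alpha,\beta}:S_\alpha\to\bar S_\beta$ with
\begin{equation}\label{phi}
\overline{ax}=(a\phi_{\alpha,\beta})\,\bar x,\qquad \overline{xa}=\bar x\,(a\phi_{\alpha,\beta})\qquad(a\in S_\alpha,\ x\in S_\beta).
\end{equation}
Indeed, $\overline{ya}\,\bar x=\bar y\,\overline{ax}$ for all $x,y\in S_\beta$, so $\overline{ax}\,\bar x^{-1}=\bar y^{-1}\overline{ya}$ is independent of $x$ and $y$. The induced maps $\bar S_\alpha\to\bar S_\beta$ compose transitively.

A semilattice \emph{has a diamond} if two incomparable elements have a common upper bound. A \emph{tree} is a dense semilattice with no diamond and no maximal or minimal element. In a tree, $\xi\eta>\beta$ defines an equivalence relation on $\{\xi:\xi>\beta\}$, whose classes are the \emph{cones} at $\beta$. For each $1\le r\le\aleph_0$ there is a tree with $r$ cones at every point \cite{Droste}.

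For the rest of this section all semigroups are periodic and completely regular. An \emph{elementary pair} is a pair of distinct $\mathcal L$-related idempotents, a pair of distinct $\mathcal R$-related idempotents, or a pair $(g^0,g)$ with $g\ne g^0$. Its \emph{kind} is $\mathcal L$, $\mathcal R$ or $o(g)$, respectively.

\begin{lemma}\label{elem}
A congruence on a completely simple semigroup is generated by the elementary pairs it contains. Consequently, if membership of an elementary pair in a congruence $\rho$ on $S$ depends only on its kind, then every isomorphism between subsemigroups of $S$ preserves $\rho\cap\mathcal D$.
\end{lemma}

\begin{proof}
If $a\mathrel\rho b$, then $\rho$ contains the pairs $(a^0,(ab)^0)$, $((ab)^0,b^0)$ and $(a^0,a^{-1}ba^0)$. Each is elementary or trivial. The first two force $b$ to be related to $a^0ba^0$, and the third forces $a^0ba^0$ to be related to $a$. For the second statement, apply the first to each component of the subsemigroup.
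\end{proof}

\begin{definition}
A \emph{sign} on $S$ is a morphism $\chi$ onto $\Z_2$ such that $a\chi$ depends only on $o(a)$. We write $S^+$ for the preimage of $0$. Two semigroups are \emph{orthogonal} if their elements have coprime orders, at most one of them has a component with two or more rows, and at most one has a component with two or more columns.
\end{definition}

There is at most one sign on $S$. Indeed, a sign vanishes on squares and on elements of odd order. So $a\chi\neq0$ exactly when $o(a)$ is divisible by the greatest power of $2$ which occurs as an order in $S$.

Let $F$ be trivial or $\Z_2$. In the second case suppose that $P$ and $D$ have signs. In the first, let $\chi$ be the trivial map, so that $P^+=P$ and $D^+=D$. We put
\[P\bowtie_F D=\{(p,d)\in P\times D:p\chi=d\chi\}.\]

\begin{lemma}\label{product}
If $P$ and $D$ are homogeneous, $D$ is completely simple, and $P^+$ is orthogonal to $D$, then $P\bowtie_FD$ is homogeneous.
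\end{lemma}

\begin{proof}
Let $\rho_P$ and $\rho_D$ be the kernels of the projections. By orthogonality, the elementary pairs of kind $\mathcal L$ all lie in one of them, and none lies in the other. The same holds for kind $\mathcal R$. A pair $(g^0,g)$ lies in $\rho_D$ exactly when $o(g)$ is coprime to all orders in $D$. It lies in $\rho_P$ exactly when $o(g)$ is the order of an element of $D^+$.

Let $\theta:A\to A'$ be an isomorphism of f.g.\ subsemigroups. By Lemma \ref{elem} it preserves $\rho_P$ and $\rho_D\cap\mathcal D$. Fix $z$ in the least component of $A$. For $a\in A$, the element $(aza)^0a$ lies in that component and is $\rho_D$-related to $a$, and likewise in $A'$. Hence $\theta$ preserves $\rho_D$. So $\theta$ induces isomorphisms between the projections of $A$ and $A'$. Extend these to automorphisms of $P$ and $D$. They preserve signs, so their product restricts to the required automorphism.
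\end{proof}

For a group $G$, let $Y[G]$ be the strong semilattice $Y$ of copies of $G$ in which $\psi_{\alpha,\beta}$ is trivial for all $\alpha>\beta$. If $P$ has structure semilattice $Y$, let $P[G]$ be the spined product of $P$ and $Y[G]$ over $Y$, that is, the subsemigroup of $P\times Y[G]$ of pairs whose coordinates have the same level.

\begin{lemma}\label{bracket}
If $P$ and $G$ are homogeneous and orthogonal, then $P[G]$ is homogeneous.
\end{lemma}

\begin{proof}
The kernels of both projections lie in $\mathcal D$, and Lemma \ref{elem} applies to them. So an isomorphism of f.g.\ subsemigroups induces isomorphisms in $P$ and in $Y[G]$, which agree on levels. Extend the first to an automorphism of $P$, inducing $\pi$ on $Y$. Any family of isomorphisms $G_\alpha\to G_{\alpha\pi}$ is an automorphism of $Y[G]$, so the second can be extended over $\pi$ one component at a time.
\end{proof}

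\section{Homogeneous regular semigroups}

Let $S$ be a homogeneous regular semigroup. Its automorphism group is transitive on chains of idempotents of each finite length. If one idempotent is minimal then all are, and $S$ is completely simple. Otherwise no idempotent is minimal or maximal, and the following lemma applies.

\begin{lemma}[Interpolation]\label{interp}
Suppose $S$ is not completely simple. Let $A$ and $V$ be disjoint f.g.\ subsemigroups with $A\ge V$, and suppose that $e\ge V$ and $A\ge f$ for some idempotents $e,f$. Then there is an idempotent $t\notin A$ with $A\ge t\ge V$. If $e\notin V$, then also $t\notin V$.
\end{lemma}

\begin{proof}
Choose an idempotent $f'<f$ and an automorphism $\theta$ with $e\theta=f'$. Then $A\ge f'\ge V\theta$. The set $A$ misses $f'Sf'$, since $a\in A\cap f'Sf'$ would give $f=af=f'af=f'$. So the identity on $A$ and the map $\theta$ on $V$ together form an isomorphism $A\cup V\to A\cup V\theta$. Extend it to an automorphism $\varphi$, and take $t=f'\varphi^{-1}$.
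\end{proof}

\begin{theorem}\label{CR}
A homogeneous regular semigroup is completely regular. It is either completely simple or periodic.
\end{theorem}

\begin{proof}
We may assume that $S$ is not completely simple. Suppose $p,q$ generate a bicyclic monoid with identity $e=pq\neq qp$. Then $p=p^2q$. Since $p$ and $q$ both have infinite order, homogeneity gives $q=q^2s$ for some $s$. Then $e=pq^2s=qs$, so $qp=qpe=qpqs=e$, a contradiction. By Andersen's Theorem \cite[Theorem 2.54]{CP}, each principal factor of $S$ is therefore completely simple or completely $0$-simple. In particular, distinct $\mathcal J$-related idempotents are incomparable.

Suppose $a$ lies in no subgroup, and take idempotents $e\gR a\gL f$. Let $N$ be the ideal of elements strictly $\mathcal J$-below $a$. Then $afea=a^2\in N$, so $fe\in N$.

Let $V$ be the subsemigroup of $fSf\cap N$ generated by $fef$, an element $h$ with $hfe=fe$, and, if $ef\in N$, an element $k$ with $efk=ef$. For example, $h=(fe)(fe)'f$ will do, where $(fe)'$ is an inverse of $fe$, and $k$ is found dually. Lemma \ref{interp}, with $A=\{f\}$, gives an idempotent $t\notin V$ with $f>t\ge V$. Then
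\[te=thfe=fe,\qquad tet=feft=fef.\]
So a word in $e,f$ which contains $fe$ keeps its value when $f$ is replaced by $t$. Let $W\subseteq N$ be the set of these values. Then
\[\langle e,f\rangle=\{e,f,ef\}\cup W,\qquad \langle e,t\rangle=\{e,t,et\}\cup W.\]

We claim that $e\mapsto e$, $f\mapsto t$ defines an isomorphism. Neither $f$ nor $t$ is the value of a word involving $e$, as it would then be a power of $fef\in V$. Also $e\notin W$, and $e\ne ef,et$, since otherwise $e=efe\in N$. It remains to compare $ef$ and $et$ with $W$. If $ef\in N$, then $et=efkt=ef$. If $ef\notin N$, then $ef\notin W$ and $ef\gL f$, say $f=sef$. In this case $et\notin W$. For otherwise $et=e(et)f=e(fef)^n$ for some $n\ge1$, and $t=set=(fef)^n\in V$. This proves the claim. By homogeneity $t\gJ e\gJ f$, contradicting $t<f$. Hence $S$ is completely regular.

Finally, suppose $g$ has infinite order, and choose an idempotent $e>g^0$. The isomorphism $\langle g\rangle\cup\{g^0\}\to\langle g\rangle\cup\{e\}$ fixing $g$ extends to no automorphism. So $S$ is periodic.
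\end{proof}

We next reduce the completely simple case to the classification in \cite{QC}. The proof uses semigroups of quotients, as in \cite{FP}.

\begin{proposition}\label{CS}
A completely simple semigroup $C$ which is not a group is homogeneous if and only if it is homogeneous in the unary signature and its maximal subgroups contain no free semigroup of rank two.
\end{proposition}

\begin{proof}
A f.g.\ unary subsemigroup of $C$ is f.g.\ as a semigroup, so homogeneity implies unary homogeneity. Suppose $a,b\in H_e$ generate a free semigroup and, up to duality, $x\in E(L_e)\setminus\{e\}$. Then $\langle a,xb\rangle$ maps onto $\langle a,b\rangle$, so it is free too. The map $a\mapsto a$, $b\mapsto xb$ does not preserve $\mathcal H$, so $C$ is not homogeneous.

For the converse, the absence of free subsemigroups means that each subsemigroup $B$ of a maximal subgroup satisfies both Ore conditions. Hence $B$ generates the group $B^{-1}B=BB^{-1}$, and isomorphisms extend to these groups \cite[\S1.10]{CP}.

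Let $\theta:A\to A'$ be an isomorphism of f.g.\ subsemigroups of $C$. For $a,b\in A$ we have $a\gR b$ if and only if $aA\cap bA\ne\emptyset$, as we see by applying the Ore condition to $a^2$ and $ba$. So $\theta$ preserves $\mathcal R$, and dually $\mathcal L$. Let $\hat A$ be the union of the groups generated by the non-empty sets $A\cap H$, for $H$ an $\mathcal H$-class, and extend $\theta$ to each of these groups.

Given $x,y\in\hat A$, choose $a\in A\cap H_x$ and $d\in A\cap H_y$ with $ax,yd\in A$. Put $u=ad$ and $w=(ax)(yd)$. Then $w=(au^0)(xy)(u^0d)$, so
\[xy=u(au)^{-1}w(ud)^{-1}u,\]
a group word in elements of $A\cap H_u$. The same formula holds for the images. So $\hat A$ is the unary subsemigroup generated by $A$, and $\theta$ has been extended to an isomorphism on it. Now apply unary homogeneity.
\end{proof}

\emph{From now on $S=\bigcup_{\alpha\in Y}S_\alpha$ is a homogeneous periodic completely regular semigroup with $Y$ non-trivial.} If $e\in E(S_\alpha)$ and $x\in S_\beta$ with $\beta<\alpha$, then $(exe)^0<e$. So chains of levels lift to chains of idempotents. It follows that $Y$ is dense and has no maximal or minimal element, and that the stabiliser of $e$ is transitive on the levels below $\alpha$. The components are homogeneous and pairwise isomorphic, and so are the maximal subgroups. Characteristic subsemigroups of these, or of $S$, are homogeneous.

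\begin{proposition}\label{cover}
Suppose that $eS_\beta$ meets two rows, for some $e\in E(S_\alpha)$ and $\beta<\alpha$. Then every idempotent is a left identity for every lower component, and $Y\cong\Q$.
\end{proposition}

\begin{proof}
Take an idempotent $f<e$ in $S_\beta$ and put $X=E(L_f)$. Then $e\ge eX$, and $eX$ is a subset of $X$ with at least two elements. Suppose $x\in X$ and $y=ex\ne x$. Choose $z\in eX\setminus\{y\}$. Some automorphism fixes $x$ and interchanges $y$ and $z$. The image $e'$ of $e$ satisfies $e'\ge\{y,z\}$ and $e'x=z$.

Apply Lemma \ref{interp} to $\langle e,e'\rangle$ and $\{y,z\}$, which are disjoint because $yz\neq z$ and $zy\neq y$. We obtain $t$ with $\{e,e'\}\ge t\ge\{y,z\}$. Then
\[y=ty=tex=tx=te'x=tz=z,\]
a contradiction. So $e$ is a left identity for $X$, and hence for $S_\beta$. By transitivity the same holds for all $e$ and $\beta$.

If $\alpha$ and $\gamma$ were incomparable, then the product of an idempotent of $S_\alpha$ and one of $S_\gamma$ would be a left identity for $S_{\alpha\gamma}$ lying in $S_{\alpha\gamma}$. This is impossible, as there are at least two rows. So $Y$ is a chain.
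\end{proof}

In the situation of Proposition \ref{cover} we say that the left side of $S$ is \emph{covering}. Otherwise, for $a\in S_\alpha$ and $\beta\le\alpha$, the set $aS_\beta$ lies in one row, which depends only on $R_a$. This gives maps $\iota_{\alpha,\beta}$ from the rows of $S_\alpha$ to those of $S_\beta$, and they compose transitively. We call the left side \emph{bijective} if these maps are bijections. We call it \emph{constant} if, for $\alpha>\beta$, they are constant but not surjective, and \emph{generic} if they are surjective but not injective. The right side is described dually. If neither side is covering, then $S$ is normal.

\begin{lemma}\label{sides}
Each side is covering, bijective, constant or generic. If a side is constant, then $Y$ is a tree but not a chain. If a side is generic, then $Y$ has a diamond. In both cases $S$ is normal.
\end{lemma}

\begin{proof}
Suppose the left side is not covering, and take idempotents $e>f$ at levels $\alpha>\beta$. The bands $\{e,f,x\}$, for $x\in E(L_f)\setminus\{f\}$, are all isomorphic. So the image of $\iota_{\alpha,\beta}$ is $\{R_f\}$ or contains every row. This proves the first statement.

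Suppose the left side is generic. Take $\mathcal L$-related idempotents $x,y,z\in S_\alpha$ such that $\iota_{\alpha,\beta}$ merges the row of $x$ with that of $y$, but not with that of $z$. An automorphism fixing $x$ and interchanging $y,z$ moves $\beta$ to a level below $\alpha$ which is incomparable with $\beta$. So $Y$ has a diamond, and no side is covering.

Suppose the left side is constant. For $\xi>\beta$, call the image of $\iota_{\xi,\beta}$ the label of $\xi$ at $\beta$. If $\xi\eta>\beta$, then $\xi$ and $\eta$ have the same label. Every row is a label, since no idempotent is maximal. So $Y$ is not a chain, and $S$ is normal.

Suppose now that $\alpha,\gamma<\delta$ are incomparable. Put $\beta=\alpha\gamma$ and take $\kappa<\beta$. Fix $e_\delta\in E(S_\delta)$, and write $e_\xi=e_\delta\psi_{\delta,\xi}$. An automorphism taking $(e_\delta,e_\alpha,e_\beta)$ to $(e_\alpha,e_\beta,e_\kappa)$ takes $e_\gamma$ to some $e_\rho$, with $\kappa<\rho<\alpha$ and $\rho\beta=\kappa$.

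Choose $f\in E(L_{e_\beta})\setminus\{e_\beta\}$ and an idempotent $t>f$, at level $\tau$. The labels of $\tau$ and $\alpha$ at $\beta$ differ, so $\tau\alpha=\beta$ and $\tau\rho=\kappa$. Moreover $t\psi_{\tau,\kappa}=f\psi_{\beta,\kappa}=e_\kappa$. Hence $\{t,e_\rho,e_\kappa\}\cong\{e_\alpha,e_\gamma,e_\beta\}$, and so $\tau$ and $\rho$ have an upper bound $\sigma$. Then $\sigma\alpha$ is an upper bound for $\rho$ and $\beta$, so $\sigma\alpha>\beta$. Thus $\alpha$, $\sigma$ and $\tau$ have the same label at $\beta$, a contradiction.
\end{proof}

\section{The maximal subgroups}

Fix $e\in E(S_\alpha)$ and put $G=H_e$. For $\beta<\alpha$ define
\[K_\beta=\{g\in G:g\ge eS_\beta e\},\qquad K^*=\bigcap_{\beta<\alpha}K_\beta,\qquad T=\bigcup_{\beta<\alpha}K_\beta.\]
We say that $\beta$ \emph{kills} the elements of $K_\beta$. Each $K_\beta$ is a normal subgroup of $G$. If $S$ is normal, it is the kernel of $\psi_{\alpha,\beta}$ on $G$.

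Let $\delta<\beta$, and let $f<e$ be an idempotent of $S_\beta$. Then $fS_\delta f=eS_\delta e$, whether or not the sides are covering. Hence $K_\beta\subseteq K_\delta$. So $T$ is a normal subgroup, and each f.g.\ subgroup of $T$ is killed by some level.

The stabiliser of $e$ is transitive on the elements of $G$ of each order. So membership of any invariant subset of $G$, such as $K^*$ or $T$, depends only on order.

\begin{lemma}\label{cent}
If $N$ is a f.g.\ subgroup of $K_\beta$ and $x\in T$, then some element of $xK_\beta$ centralises $N$.
\end{lemma}

\begin{proof}
As $x$ has finite order, we may enlarge $N$ so that $x$ normalises it. Take $\delta\le\beta$ killing $x$, and idempotents $f_\beta,f_\delta<e$ at these levels. Extend the isomorphism $N\cup\{f_\delta\}\to N\cup\{f_\beta\}$ which fixes $N$ pointwise to an automorphism $\theta$. Then $x\theta\in K_\beta$, and $x\theta$ acts on $N$ by conjugation exactly as $x$ does. Take $x(x\theta)^{-1}$.
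\end{proof}

\begin{lemma}\label{pair}
Suppose $T\setminus K^*$ contains a $p$-element, and let $n$ be the least order of such an element. Then there are commuting elements $u,v$ of order $n$ and a level which kills $u$ but not $v$. Moreover, $Y$ has a diamond.
\end{lemma}

\begin{proof}
Each level kills some, but not all, of the elements of order $n$. Take $a\in K_\beta$ and $b\notin K_\beta$ of order $n$, a level $\delta$ killing both, and $x\notin K_\delta$ of order $n$. By Lemma \ref{cent}, some $y\in xK_\delta$ centralises $a$ and $b$. The $p$-part of $y$ lies in $T\setminus K^*$, so it has a power $w$ of order $n$. One of $(a,w)$ and $(w,b)$ is the required pair $(u,v)$.

Replacing $v$ by another generator of $\langle v\rangle$, we may assume that $u^d=v^d$, where $d$ is the index of $\langle u\rangle\cap\langle v\rangle$ in $\langle u\rangle$. Then $\langle u,v\rangle$ has an automorphism interchanging $u$ and $v$. So some level below $\alpha$ kills $v$ but not $u$, and it is incomparable with $\beta$.
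\end{proof}

In particular, if $Y$ has no diamond then $K_\beta=K^*=T$ for all $\beta<\alpha$.

\begin{lemma}\label{rows}
Suppose the left side is covering, and let $\beta<\alpha$.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item If the right side is not covering, then $S_\beta$ is a rectangular group.
\item The kernel of $\phi_{\alpha,\beta}$ on $G$ is $K^*$.
\item If some $g\in G$ moves a row of $S_\beta$ by left multiplication, then $S_\beta$ is a rectangular group with exactly two rows.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x\gR x'$ be idempotents of $S_\beta$. Then $xe$ and $x'e$ are idempotents in the same row and column, so they are equal. Hence $xy=xey=x'ey=x'y$ for all $y\in S_\beta$. Thus all entries are trivial.

(ii) The kernel contains $K^*$ by \eqref{phi}. Conversely, let $g\phi_{\alpha,\beta}=1$. Take an idempotent $f<e$ in $S_\beta$, a level $\delta<\beta$, and $x\in eS_\delta e$. The component $S_\beta$ acts on the left of $S_\delta$ by permutations, so this action factors through $\bar S_\beta$. As $\overline{gf}=1$, we get $gx=gfx=x$. If the right side is covering, then $xg=x$ dually. If not, then $xg\in H_x$ and $xgx=x^2$, so again $xg=x$. Hence $g\in K_\delta=K^*$.

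(iii) Choose an idempotent $f<e$ in a row moved by $g$. Put $h=fgf$, so that $\bar h=g\phi_{\alpha,\beta}$. Then $gf=xh$ for some $x\in E(L_f)\setminus\{f\}$. Let $\theta$ be any automorphism fixing $e$ such that $h\theta\in S_\beta$ and $\overline{h\theta}=\bar h$. By (ii), $g\theta\in gK^*$, and so
\begin{equation}\label{rigid}
g(f\theta)=(gf)\theta=(x\theta)(h\theta).
\end{equation}
If $E(L_f)$ had a third element $x'$, we could choose $\theta$ fixing $e$ and $h$ with $x\theta=x'$. This contradicts \eqref{rigid}, so there are exactly two rows.

By (i) we may now assume that the right side is covering. Given $u\in E(R_f)$, choose $\theta$ fixing $e$ with $h\theta=hu$. Then $f\theta=u$, and $u'=x\theta$ is the other idempotent of $L_u$. By \eqref{rigid}, $u'hu=gu=gfu=xhu$. Multiplying on the right by $fh^{-1}$ gives $u'f=x$. Hence $ux=uu'f=f$, so all entries at $f$ are trivial.
\end{proof}

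For idempotents $e>f$, with $f\in S_\beta$, define $\psi_{e,f}:H_e\to H_f$ by $g\mapsto fgf$. \emph{This is a morphism with kernel $K_\beta$.} For normal $S$ this is clear, so suppose that a side is covering. If $S_\beta$ is a rectangular group, then $H_f\cong\bar S_\beta$ and $\psi_{e,f}$ is the restriction of $\phi_{\alpha,\beta}$. If not, then by Lemma \ref{rows} and its dual, $G$ fixes all rows and columns of $S_\beta$, so $gf=fgf=fg$. In both cases the kernel is given by Lemma \ref{rows}(ii). The maps $\psi_{e,f}$ compose transitively.

Let $\pi_0$ and $\pi_T$ be the sets of primes which occur as orders in $K^*$ and $T$, respectively. Let $G_0$ and $G_1$ be the sets of $\pi_0$-elements and $\pi_0'$-elements of $G$.

\begin{proposition}\label{split}
We have $K^*=G_0$ and $G=G_0\times G_1$, and $T$ is the set of $\pi_T$-elements of $G$. The image of $\psi_{e,f}$ is the set of $\pi_0'$-elements of $H_f$.
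\end{proposition}

\begin{proof}
Let $g$ be a non-trivial $p$-element. If $p\in\pi_0$ and $e>f$, choose an idempotent $t$ with $e>t>f$. Then $g\psi_{e,t}$ has smaller order than $g$, so by induction $g\psi_{e,f}=f$. If $p\in\pi_T$, then some $\psi_{e,f}$ lowers the order of $g$, and induction gives $g\in T$. This identifies $K^*$ and $T$, and shows that the image of $\psi_{e,f}$ is a $\pi_0'$-group.

Isomorphisms between cyclic subgroups of $H_f$ extend to automorphisms fixing $e$. So membership of the image depends only on order. If $p\notin\pi_0$, then $g$ keeps its order under some $\psi_{e,f}$, and all pairs $e>f$ are conjugate. So the image contains every $p$-element of $H_f$, and hence every $\pi_0'$-element. Thus $G_1$ is a normal subgroup, and $G=G_0\times G_1$.
\end{proof}

\begin{lemma}\label{entries}
If a side is constant or covering, then the entries at $e$ lie in $G_0$. Otherwise they lie in $G_1$. If a side is generic, then they are trivial.
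\end{lemma}

\begin{proof}
Let $c=ux$ be an entry. If a side is covering, then $c\in K^*$ by Lemma \ref{rows}(ii), since $\bar c=1$. If a side is constant, then each $\psi_{\alpha,\beta}$ with $\beta<\alpha$ identifies $e$ with $x$ or with $u$, so it kills $c$. In the remaining case the connecting morphisms are surjective on rows and columns. So each entry is the image of an entry at a higher level, and lies in $G_1$.

Suppose the left side is generic and $x\ne e$. By homogeneity some level $\beta$ identifies $x$ with $e$. Let $c'\in G$ have the same order as $c$. Some automorphism fixes $e$ and $x$ and sends $c$ to $c'$. So $c'=u'x$ for some $u'\in E(R_e)$, and $\beta$ kills $c'$. Thus one level, and hence every level, kills all elements of order $o(c)$. So $c\in G_0\cap G_1$.
\end{proof}

\section{Homogeneous normal semigroups}

In this section $S=[Y;S_\alpha;\psi_{\alpha,\beta}]$ is normal. Suppose first that neither side is constant. By Lemma \ref{entries} and (C2), the $\pi_0'$-elements form a characteristic subsemigroup $S'$, and each component is a direct product $S'_\alpha\times G_0$. By Proposition \ref{split},
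\begin{equation}\label{Sprime}
S\cong S'[G_0],
\end{equation}
and the connecting morphisms of $S'$ are surjective.

\begin{proposition}\label{bij}
If both sides are bijective and $T=K^*$, then $S\cong Y[G_0]\times D$. Here $Y$ is a homogeneous semilattice and $D$ is a homogeneous completely simple semigroup orthogonal to $G_0$.
\end{proposition}

\begin{proof}
The connecting morphisms of $S'$ are isomorphisms, so $S'\cong Y\times D$ with $D=S'_\alpha$. For $d\in E(D)$ the subsemigroup $Y\times\{d\}$ is a copy of $Y$. So isomorphisms between finite subsemilattices of $Y$ are induced by automorphisms of $S$.
\end{proof}

\subsection{A constant side}

Let $C$ be a periodic homogeneous completely simple semigroup, and let $1\le k\le\aleph_0$. Consider strong semilattices $[Y;C_\alpha;\psi_{\alpha,\beta}]$ with $Y$ a tree and each $C_\alpha\cong C$, in which the morphisms $\psi_{\alpha,\beta}$ with $\alpha>\beta$ are \emph{admissible} in one of the following senses.

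\begin{itemize}
\item For $\cT_k(C)$, admissible means constant.
\item For $\cT_k^r(C)$, admissible means that the image is the set of idempotents of a row. For $\cT^l_k(C)$, the image is the set of idempotents of a column. In these two cases we require that $C$ has two rows and two columns and is not a rectangular group.
\end{itemize}

The image of $\psi_{\alpha,\beta}$ depends only on the cone of $\alpha$ at $\beta$, and we call it the \emph{label} of that cone. We require that each possible label in each component is the label of exactly $k$ cones.

Such semigroups exist. Take a tree with the appropriate number of cones, put $C_\alpha=C$, and distribute the labels. For $\cT^r_k(C)$, send each element to the idempotent of the label which lies in the same column, and dually for $\cT^l_k(C)$.

\begin{proposition}\label{trees}
Each of $\cT_k(C)$, $\cT^l_k(C)$ and $\cT^r_k(C)$ is unique up to isomorphism and is homogeneous.
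\end{proposition}

\begin{proof}
Note first that two admissible morphisms which agree at one element are equal. For $\cT^r_k(C)$ and $\cT^l_k(C)$, this is because a bijection between two-element sets is determined by one value.

Take two semigroups with the same description, and an isomorphism between f.g.\ subsemigroups. It induces an isomorphism $\pi:Z\to Z\pi$ of finite sets of levels. For $\xi\in Z$, extend it to an isomorphism $\theta_\xi:C_\xi\to C_{\xi\pi}$, using the homogeneity of $C$. By the first remark, these maps commute with the connecting morphisms. By back and forth, it suffices to add a level $\gamma\notin Z$ to such a system.

The meets $\gamma\xi$, for $\xi\in Z$, form a chain, and all but the greatest lie in $Z$. Adding the greatest one first, we may assume that $Z\cup\{\gamma\}$ is a subsemilattice.

Suppose that $\gamma$ lies below an element of $Z$, and let $\alpha$ be the least such element. Choose $\gamma\pi<\alpha\pi$ above all elements of $Z\pi$ which lie below $\alpha\pi$. Take $a\in E(C_\alpha)$, and choose $\theta_\gamma$ sending $a\psi_{\alpha,\gamma}$ to $a\theta_\alpha\psi_{\alpha\pi,\gamma\pi}$.

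Otherwise, let $\beta$ be the greatest element of $Z$ below $\gamma$. The cone of $\gamma$ at $\beta$ misses $Z$. The cones at $\beta$ which meet $Z$ correspond to those at $\beta\pi$ which meet $Z\pi$, and $\theta_\beta$ matches their labels. So some cone at $\beta\pi$ misses $Z\pi$ and has the label corresponding to that of $\gamma$. Choose $\gamma\pi$ in this cone. Take $a\in E(C_\gamma)$, and choose $\theta_\gamma$ sending $a$ to an idempotent above $a\psi_{\gamma,\beta}\theta_\beta$.

In both cases $\pi$ remains an isomorphism of semilattices. Each new square commutes at one element, and therefore commutes.
\end{proof}

\begin{proposition}\label{const}
If a side is constant, then $S\cong P\times D$. Here $P$ is one of $\cT_k(C)$, $\cT_k^l(C)$, $\cT_k^r(C)$, and $D$ is a homogeneous completely simple semigroup orthogonal to $P$.
\end{proposition}

\begin{proof}
Say the left side is constant. By Lemmas \ref{sides} and \ref{pair}, $Y$ is a tree, $T=K^*$, and the right side is constant or bijective. By Lemma \ref{entries} and (C2), we have $S_\alpha=C_\alpha\times G_1$, where $C_\alpha$ is the set of $\pi_0$-elements. By Proposition \ref{split}, the connecting morphisms induce isomorphisms on the factor $G_1$ and send $C_\alpha$ to idempotents. Hence $S\cong P\times G_1$, where $P=\bigcup C_\alpha$ is characteristic.

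In each case below, the number $k\geq1$ of cones with a given label is independent of the label and the level, by transitivity on idempotents. If the right side is constant, then $P\cong\cT_k(C_\alpha)$. If the right side is bijective and $C_\alpha$ is a rectangular group $I\times G_0\times\Lambda$, then $S\cong\cT_k(I\times G_0)\times(G_1\times\Lambda)$.

Suppose finally that the right side is bijective and $C_\alpha$ is not a rectangular group. Take a non-trivial entry $c=ux$ at $e$, and write $\psi=\psi_{\alpha,\beta}$ for some $\beta<\alpha$. Let $x'\in E(L_e)$ and $u'\in E(R_e)$ be different from $e$. There is an isomorphism
\[\{e,x\}\langle c\rangle\cup\{e\psi,u\psi\}\to\{e,x'\}\langle c\rangle\cup\{e\psi,u'\psi\}\]
which fixes $c$ and sends $x$ to $x'$ and $u\psi$ to $u'\psi$. Any automorphism extending it sends $u$ to $u'$, because $\psi$ is injective on columns. So $u'x'=c$ for all such $u'$ and $x'$.

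By transitivity on idempotents, it follows that the four idempotents in two rows and two columns never form a band. But if there were three rows or three columns, the Rees matrix at $e$ would have two equal lines, and these would give such a band. Hence $C_\alpha$ has two rows and two columns, and $P\cong\cT^r_k(C_\alpha)$.
\end{proof}

\subsection{Surjective connecting morphisms}

A \emph{pattern} is a rectangular group
\[M=L\times(A\rtimes F)\times R,\qquad A=\bigoplus_{p\in\pi}\Z_{p^{n_p}}^{(\aleph_0)}.\]
Here $\pi$ is a set of primes, $1\le n_p\le\infty$, and $|L|,|R|\in\{1,\aleph_0\}$. Either $F$ is trivial, or $M$ is \emph{twisted}. The latter means that $F=\Z_2$, $2\notin\pi$, and the generator of $F$ inverts a non-empty set of the primary components of $A$ and centralises the others.

Let $\cK(M)$ be the class of finite normal semigroups whose components embed in $M$ and, if $M$ is twisted, whose connecting morphisms preserve the parity of orders. Each member has a morphism $\chi$ to $F$, given by that parity in the twisted case.

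A \emph{block} is a finite subsemigroup $Q=L'\times(A'\rtimes F)\times R'$ of $M$ with $A'\cong\Z_s^r$ for some $r,s$. For $X\subseteq[n]=\{1,\dots,n\}$ put
\[Q^X=L'^X\times(A'^X\rtimes F)\times R'^X.\]
Let $Q^{(n)}\in\cK(M)$ be the strong semilattice of the $Q^X$ over the subsets of $[n]$, with the projections as connecting morphisms. Thus $Q^{(1)}=Q\cup F$, and $Q^{(n)}$ consists of the $n$-tuples over $Q^{(1)}$ on whose coordinates $\chi$ is constant.

For normal bands, the amalgamation in the next result is due to Imaoka \cite{Imaoka}. We use the standard method of extending morphisms into an injective object.

\begin{proposition}\label{AP}
The class $\cK(M)$ has a Fra\"iss\'e limit $\cU(M)$. Every member of $\cK(M)$ embeds in some $Q^{(n)}$.
\end{proposition}

\begin{proof}
The class is closed under subsemigroups. Let $B_1,B_2\in\cK(M)$ have a common subsemigroup $B_0$, possibly empty. Choose a block $Q$ in which all their components embed. A \emph{character} of $B_i$ is a morphism to $Q^{(1)}$ which preserves $\chi$.

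Given a level $\mu$ and a $\chi$-preserving morphism $h$ from the component at $\mu$ to $Q$, we obtain a character as follows. It sends an element $b$ of level $\beta\ge\mu$ to $b\psi_{\beta,\mu}h$, and every other $b$ to $b\chi$. Each character other than $\chi$ has this form, with $\mu$ the least level mapped into $Q$. These characters separate the points of $B_i$.

Each character of $B_0$ extends to $B_i$. To see this, it suffices to extend $h$ to the component of $B_i$ at $\mu$. On rows and columns, extend it arbitrarily. On the abelian subgroup where $\chi$ vanishes, use the injectivity of $\Z_s^r$ as a $\Z_s$-module. This extension commutes with the action of $F$, since $F$ acts on each primary component by a prescribed power $\pm1$. It remains, in the twisted case, to choose the image of one involution, if there is one. We take its image under $h$ if the domain of $h$ contains an involution, and the generator of $F$ otherwise.

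Now list the $n$ pairs of characters of $B_1$ and $B_2$ which agree on $B_0$. Every character of either semigroup occurs in some pair. So the list defines embeddings of $B_1$ and $B_2$ into $Q^{(n)}$ which agree on $B_0$.
\end{proof}

We now treat the remaining normal semigroups, those in which a side is generic or $T\ne K^*$. Then $Y$ has a diamond, so each side is bijective or generic. In view of \eqref{Sprime}, we assume in the next five lemmas that $G_0$ is trivial. Thus $K^*$ is trivial and the connecting morphisms are surjective. We say that $\beta$ \emph{identifies} two elements of $S_\alpha$ if they have the same image under $\psi_{\alpha,\beta}$.

\begin{lemma}\label{meet}
Let $Q$ be a finite subsemigroup of $S_\alpha$, and let $\gamma_1,\dots,\gamma_r<\alpha$. There is a level $\delta<\alpha$, with $\delta\ge\gamma_i$ for all $i$, which identifies two elements of $Q$ if and only if every $\gamma_i$ does.
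\end{lemma}

\begin{proof}
Suppose every $\gamma_i$ identifies an idempotent $a$ with an element $b$. Apply Lemma \ref{interp} to $\langle a,b\rangle$ and the semilattice generated by the $a\psi_{\alpha,\gamma_i}$. The resulting idempotent lies at a level $\delta<\alpha$ which is an upper bound for the $\gamma_i$ and identifies $a$ with $b$.

Do this first with $b=a$. Then repeat it, from the level just reached, for the image of each elementary pair of $Q$ which all the $\gamma_i$ identify. We stop early if we reach one of the $\gamma_i$. Lemma \ref{elem} completes the proof.
\end{proof}

\begin{lemma}\label{fresh}
Let $N\le T$ be f.g., let $B\le N$ be finite, and let $n$ be a product of powers of distinct primes, each of which is the order of an element of $T$. Then $N$ is centralised by some $w\in T$ of order $n$ with $\langle w\rangle\cap B=1$.
\end{lemma}

\begin{proof}
Working one prime at a time and enlarging $N$, we may assume that $n$ is a prime power. Some level kills $B$. By Lemma \ref{meet}, some level below $\alpha$ is injective on $B$. An automorphism $\theta$ fixing $e$ and taking the second level to the first has $B\theta\cap B=1$.

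Take $\delta$ killing $\langle N,N\theta\rangle$, and $x\in T$ of order $n$ with $\langle x\rangle\cap K_\delta=1$. By Lemma \ref{cent}, some element of $xK_\delta$ centralises $N$ and $N\theta$. It has a power $w$ of order $n$. The minimal subgroup of $\langle w\rangle$ lies in at most one of $B$ and $B\theta$. So $w$ or $w\theta^{-1}$ is as required.
\end{proof}

\begin{lemma}\label{separate}
Let $a\in T$ have prime order, and let $b\in T\setminus\langle a\rangle$ commute with $a$. Then some level kills $a$ but not $b$.
\end{lemma}

\begin{proof}
We first show that for all $p,q\in\pi_T$ there are commuting elements of orders $p$ and $q$, and a level which kills only the first. For $p=q$ this is Lemma \ref{pair}.

Let $p\neq q$. By Lemma \ref{cent} there are a level $\beta$, an element $x\in K_\beta$ of order $p$, and a $q$-element $y\notin K_\beta$ which commutes with $x$. Choose these with $o(y)$ least. Let $w\in\langle y\rangle$ have order $q$. We are done unless $w\in K_\beta$.

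In that case every level which kills $w$ also kills $x$. For otherwise Lemma \ref{meet} gives a level $\delta>\beta$ which kills $w$ but not $x$, and the images of $x,y$ in $S_\delta$ contradict the minimality of $o(y)$. By homogeneity, a level which kills an element of order $q$ therefore kills every element of order $p$ commuting with it. Take commuting elements $w_1,w_2$ of order $q$, and a level killing only $w_1$. By Lemma \ref{fresh}, some $x'$ of order $p$ commutes with both. The level kills $x'$ but not $w_2$, as required.

Now suppose that every level which kills $a$ also kills $b$. We may assume that $b$ is a $q$-element. Take $w\notin\langle a,b\rangle$ of order $q$ which centralises $a$ and $b$. Then $a\mapsto a$, $b\mapsto bw$ defines an isomorphism of $\langle a,b\rangle$ onto $\langle a,bw\rangle$. So every level which kills $a$ kills $bw$, and hence $w$. By homogeneity, this contradicts the first part.
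\end{proof}

\begin{lemma}\label{realise}
Let $Q=L'\times B\times R'$ be a finite subsemigroup of $S_\alpha$, where $B\le T$ is abelian. Suppose that $L'$ is trivial unless the left side is generic, and dually for $R'$. Then every congruence on $Q$ is the kernel of $\psi_{\alpha,\beta}|_Q$ for some $\beta\le\alpha$.
\end{lemma}

\begin{proof}
Composing connecting morphisms and using induction on $|Q|$, we need only treat a minimal non-trivial congruence $\rho$. By (C1), $\rho$ merges two rows, merges two columns, or factors out a subgroup of prime order. So it is generated by an elementary pair $u$. By Lemmas \ref{elem} and \ref{meet}, it suffices to find, for each elementary pair $v\notin\rho$, a level which identifies $u$ but not $v$.

If both pairs come from $B$, use Lemma \ref{separate}. Otherwise a side is generic, so the components are rectangular groups. Fix $\beta<\alpha$. By homogeneity it suffices to find a copy of the configuration $u,v$ on which $\beta$ behaves as required.

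If both pairs are pairs of rows, such a copy exists because $\iota_{\alpha,\beta}$ is not injective and has infinite image. Columns are dual. In the remaining case $u$ and $v$ belong to different factors of the rectangular group, so their copies may be chosen independently. In each of the factors concerned, $\beta$ identifies some copy of a given elementary pair and fails to identify another.
\end{proof}

\begin{lemma}\label{abelian}
The group $T$ is abelian, and its centraliser $G^+$ has index at most two in $G$. If the index is two, then $2\notin\pi_T$, the map $G\to G/G^+$ is a sign, and the elements outside $G^+$ invert some primary components of $T$ and centralise the others. Moreover, $G^+=T\times W$ for a normal $\pi_T'$-subgroup $W$ of $G$ which contains the entries.
\end{lemma}

\begin{proof}
Suppose $x,g\in T$ and $c=[x,g]\ne1$. Take $w$ of order $o(c)$ which centralises $x$ and $g$ and has $\langle w\rangle\cap\langle c\rangle=1$. By Lemma \ref{realise}, some level has kernel exactly $\langle cw\rangle$ on $\langle c,w\rangle$. At that level $c$ is non-trivial and equals $w^{-1}$. Passing to this level, we may assume that $c$ commutes with $x$.

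Now take $w'$ of order $o(x)$ which centralises $x$ and $g$ and has $\langle w'\rangle\cap\langle x,c\rangle=1$. Some level has kernel exactly $\langle xw'\rangle$ on the abelian group $\langle x,c,w'\rangle$. This level kills $[xw',g]=c$, although $c\notin\langle xw'\rangle$. This contradiction shows that $T$ is abelian.

Let $t\in T$ and $g\in G$. Some level has kernel exactly $\langle t\rangle$ on $\langle t,g^{-1}tg\rangle$, and kernels are normal, so $g^{-1}tg\in\langle t\rangle$. An automorphism of an abelian group of finite exponent which fixes every subgroup is a power map. So $g$ acts as a power map on the $p^j$-torsion subgroup of $T$, for all $p$ and $j$. By homogeneity, this power map depends only on $o(g)$. In particular $g$ and $g^{-1}$ act alike, so $g^2\in G^+$.

As $G/T$ is a $\pi_T'$-group, $G\ne G^+$ forces $2\notin\pi_T$. The action on each primary component of $T$ is then by $\pm1$, and is either trivial or given by the unique sign on $G$.

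Let $W$ be the set of $g\in G$ with the following property: for each $\beta<\alpha$ there is a finite set $X\subseteq S_\beta$ such that every automorphism fixing $X\cup\{e\}$ pointwise fixes $g$. Then $W$ is a subgroup. It is invariant under the stabiliser of $e$, so membership depends only on order, and $W$ is normal.

Suppose $1\neq t\in K_\beta$. By Lemma \ref{fresh}, $T$ has other elements of the same order, and by transitivity on levels so does $K_\beta$. Let $t'$ be one. For any finite $X\subseteq S_\beta$, the map $t\mapsto t'$ together with the identity on $\langle X,e\psi_{\alpha,\beta}\rangle$ is an isomorphism of subsemigroups. Hence $W\cap T=1$, and so $W$ is a $\pi_T'$-subgroup of $G^+$.

Conversely, $T$ is central in $G^+$. So a $\pi_T'$-element $g$ of $G^+$ is the only such element of $gT$, and is determined by $e$ and $g\psi_{\alpha,\beta}$. Thus $g\in W$, and $G^+=T\times W$.

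Finally, if a side is generic, then the entries are trivial. If both sides are bijective, then each idempotent of $S_\alpha$ is determined by $\alpha$ and its image in $S_\beta$. So the entries lie in $W$.
\end{proof}

\begin{proposition}\label{generic}
If a side is generic or $T\ne K^*$, then $S\cong\cU(M)[G_0]\bowtie_FD$ for some pattern $M=L\times(A\rtimes F)\times R$ orthogonal to $G_0$. Here $D$ is a homogeneous completely simple semigroup orthogonal to $\cU(M)[G_0]^+$.
\end{proposition}

\begin{proof}
By \eqref{Sprime} we may assume that $G_0$ is trivial. Put $F=G/G^+$. By Lemma \ref{abelian}, $G/W\cong T\rtimes F$, and $G$ is the spined product of $G/W$ and $G/T$ over $F$.

Form $P_\alpha$ from $S_\alpha$ by factoring out $W$ and collapsing each bijective side to a single row or column. Form $D_\alpha$ by factoring out $T$ and collapsing each generic side. By Lemmas \ref{entries} and \ref{abelian}, both are quotients of $S_\alpha$, and $S_\alpha$ is their spined product over $F$.

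Membership of $T$ and of $W$ depends only on order, and the connecting morphisms preserve the orders of $\pi_T'$-elements. So they induce isomorphisms between the $D_\alpha$, and $\chi$-preserving morphisms between the $P_\alpha$. Hence $S\cong P\bowtie_FD$, where $P$ is a strong semilattice of the $P_\alpha$ and $D=D_\alpha$.

The group $T$ has a complement in $G$, generated by $W$ and, if $F$ is non-trivial, a $2$-element outside $G^+$. So $S_\alpha$ has a subsemigroup which maps isomorphically onto $D$. Automorphisms of $S_\alpha$ induce automorphisms of $D$, and it follows that $D$ is homogeneous.

By Lemmas \ref{fresh} and \ref{abelian}, $P_\alpha$ has the same finite subsemigroups as a pattern $M$, and $M^+$ is non-trivial and orthogonal to $D$. So the age of $P$ is contained in $\cK(M)$. For the reverse inclusion it suffices to embed $Q^{(n)}$ in $P$, where $Q$ is a block with $Q^+$ non-trivial and $n\ge2$.

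Take a copy of $Q^{[n]}$ in $P_\alpha$. A $\chi$-preserving morphism on it has its kernel determined by its restriction to $(Q^{[n]})^+$. This subsemigroup lifts to a subsemigroup of $S_\alpha$ of the form in Lemma \ref{realise}. So there are levels $\gamma_1,\dots,\gamma_n<\alpha$ such that $\gamma_i$ has the same kernel on $Q^{[n]}$ as the projection onto $Q^{\{i\}}$. By Lemma \ref{meet}, there are levels $\beta_j<\alpha$, with $\beta_j\ge\gamma_i$ for all $i\ne j$, such that $\beta_j$ has the same kernel as the projection omitting the coordinate $j$.

For $X\subseteq[n]$ put $\beta_X=\alpha\prod_{j\notin X}\beta_j$. Then $\gamma_i\le\beta_X\le\beta_j$ whenever $i\in X$ and $j\notin X$. So $\beta_X$ has the same kernel as the projection onto $Q^X$. In particular the $\beta_X$ are distinct. Since $\beta_X\beta_{X'}=\beta_{X\cap X'}$, the images of $Q^{[n]}$ at these levels form a copy of $Q^{(n)}$.

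Thus $P$ and $\cU(M)$ have the same age, and hence so do $S$ and $\cU(M)\bowtie_FD$. The latter is homogeneous by Lemma \ref{product}, so they are isomorphic.
\end{proof}

\section{The final case}

It remains to consider a covering side, in which case $Y\cong\Q$. Let $C$ be a periodic homogeneous completely simple semigroup. Write $\Q(C)$ for the ordinal sum of copies of $C$ indexed by $\Q$. In it, the product of two elements of different levels is the lower one.

There is also a twisted version. Let $C=I\times H\times\Lambda$ be a rectangular group with no elements of even order. Let $\sigma_l$ be either the identity on $C$ or, if $|I|=2$, the map interchanging the two values of the first coordinate. Define $\sigma_r$ dually, and suppose that $\sigma=(\sigma_l,\sigma_r)$ is not the pair of identity maps. Let $\Q(C,\sigma)$ be the set $\Q\times C\times\Z_2$ with the product
\[
(\alpha,c,i)(\beta,d,j)=
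\begin{cases}
(\beta,\ d\sigma_l^{\,i},\ i+j)&\text{if }\alpha>\beta,\\
(\alpha,\ cd,\ i+j)&\text{if }\alpha=\beta,\\
(\alpha,\ c\sigma_r^{\,j},\ i+j)&\text{if }\alpha<\beta.
\end{cases}
\]
This is associative, because $\sigma_l$ and $\sigma_r$ commute, have order at most two, and satisfy
\[(c\sigma_l)d=(cd)\sigma_l,\qquad c(d\sigma_r)=(cd)\sigma_r,\qquad (c\sigma_r)d=cd=c(d\sigma_l).\]
The last coordinate is a sign, and $\Q(C,\sigma)^+=\Q(C)$. The relation $\mathcal H$ is not a congruence on $\Q(C,\sigma)$, since an involution moves rows or columns which its identity fixes.

\begin{proposition}\label{chains}
The semigroups $\Q(C)$ and $\Q(C,\sigma)$ are homogeneous.
\end{proposition}

\begin{proof}
Any order automorphism of $\Q$, together with an arbitrary automorphism of $C$ at each level, gives an automorphism of the semigroup. In the twisted case this uses the fact that automorphisms of $C$ commute with $\sigma_l$ and $\sigma_r$.

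The components of a f.g.\ subsemigroup are f.g. In the twisted case they have the form $C'\times F'$ with $F'\le\Z_2$, and isomorphisms fix the second coordinate, because $C$ has no elements of even order. So an isomorphism of f.g.\ subsemigroups can be extended one level at a time.
\end{proof}

\begin{proposition}\label{linear}
If a side of $S$ is covering, then $S\cong\Q(C)\times D$ or $S\cong\Q(C,\sigma)\bowtie_{\Z_2}D$. Here $C$ and $D$ are orthogonal homogeneous completely simple semigroups.
\end{proposition}

\begin{proof}
Say the left side is covering. Then $T=K^*$ by Lemma \ref{pair}, and the right side is covering or bijective by Lemma \ref{sides}. By Lemma \ref{entries} and (C2), $S_\alpha=C_\alpha\times G_1$, where $C_\alpha$ is the set of $\pi_0$-elements. By Proposition \ref{split}, the maps $\phi_{\alpha,\beta}$ induce a transitive system of isomorphisms between the factors $G_1$. We use it to identify these factors, so that the projection $S\to G_1$ is a morphism.

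Suppose first that the components are not rectangular groups. By Lemma \ref{rows} and its dual, both sides are covering, and elements fix the rows and columns of all lower components. Let $a\in S_\alpha$ and $x\in S_\beta$ with $\alpha>\beta$, and put $f=x^0$. Then $ax=(faf)x$ and $xa=x(faf)$, and $faf$ is a $\pi_0'$-element of $H_f$. So multiplication by $a$ does not change the $C_\beta$-coordinate of $x$. Hence $S\cong\Q(C_\alpha)\times G_1$.

Now let $S_\alpha=I\times G_0\times G_1\times\Lambda$. If the right side is covering, put $C=I\times G_0\times\Lambda$ and $D=G_1$. If it is bijective, identify the columns at all levels, and put $C=I\times G_0$ and $D=G_1\times\Lambda$. In either case $S_\alpha=C\times D$, and the projection $S\to D$ is a morphism.

By \eqref{phi} and Proposition \ref{split}, multiplying $x\in S_\beta$ by an element of a higher level does not change its $G_0$-coordinate. So only the actions on the rows and columns of $C$ remain to be found.

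The action of $S_\alpha$ on the rows of $S_\beta$ is a morphism to a group. It is trivial on $G_0$, so it factors through $G_1$. Suppose that it is non-trivial. By transitivity it is then non-trivial for all $\alpha>\beta$, and $|I|=2$ by Lemma \ref{rows}(iii).

Let $g,g'\in G_1$ have the same order, and take an idempotent $f<e$ in $S_\beta$. Then $fgf$ and $fg'f$ have the same order, so some automorphism fixing $e$ sends the first to the second. It fixes $\beta$ and sends $gG_0$ to $g'G_0$. So $g$ moves the rows of $S_\beta$ if and only if $g'$ does. Thus the action is given by the unique sign on $G_1$.

Dually, on a covering right side the action on columns is trivial or is given by the same sign. If there is no non-trivial action, then $S\cong\Q(C)\times D$. Otherwise $G_1$ has elements of even order, so $C$ has none, and $S\cong\Q(C,\sigma)\bowtie_{\Z_2}D$.
\end{proof}

We can now state the classification. The completely simple semigroups which occur in it are described, modulo groups, in \cite{QC}.

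\begin{theorem}[Classification Theorem for homogeneous regular semigroups]\label{main}
A countable regular semigroup is homogeneous if and only if it is isomorphic to one of the following:
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item a group which is homogeneous as a semigroup;
\item a completely simple semigroup which is homogeneous in the unary signature and whose maximal subgroups contain no free semigroup of rank two;
\item $P\times D$, where $D$ is orthogonal to $P$, and $P$ is one of
\[Y[G],\quad \cU(M)[G]\ \ (M\text{ untwisted}),\quad \cT_k(C),\quad \cT^l_k(C),\quad \cT^r_k(C),\quad \Q(C);\]
\item $P\bowtie_{\Z_2}D$, where $D$ has a sign and is orthogonal to $P^+$, and $P$ is one of
\[\cU(M)[G]\ \ (M\text{ twisted}),\qquad \Q(C,\sigma).\]
\end{enumerate}
Here $Y$ is a homogeneous semilattice, $M$ is a pattern, and $1\le k\le\aleph_0$. The group $G$ is periodic and homogeneous, and is orthogonal to $M$ where both occur. The semigroups $C$ and $D$ are periodic, homogeneous and completely simple, and $C$ satisfies the conditions of the construction in which it is used.
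\end{theorem}

\begin{proof}
The completely simple case is Proposition \ref{CS}, whose converse part applies to groups as well. Any other homogeneous regular semigroup is periodic and completely regular, by Theorem \ref{CR}. By Lemma \ref{sides}, it falls under one of Propositions \ref{bij}, \ref{const}, \ref{generic} and \ref{linear}.

Conversely, each $P$ listed is homogeneous, by Propositions \ref{trees}, \ref{AP} and \ref{chains} and Lemma \ref{bracket}. So the semigroups in (iii) and (iv) are homogeneous by Lemma \ref{product}.
\end{proof}

If all subgroups are trivial, then (iv) does not occur, and nor do $\cT^l_k(C)$ and $\cT^r_k(C)$. What remains is the list in \cite{QB}. There $\cT_k(B_{n,m})$ is written $T_{n,m,k}$ and $\Q(B_{n,m})$ is written $D_{n,m}$, while the non-trivial patterns give $\mathcal B_{LN}$, $\mathcal B_{RN}$ and $\mathcal B_N$.

If instead the components are groups, we obtain all periodic homogeneous inverse semigroups. They are the semigroups $Y[G]\times D$ and $\cU(M)[G]\bowtie_FD$ of the theorem in which $M$ and $D$ are groups. For example, the twisted pattern $\Z_3^{(\aleph_0)}\rtimes\Z_2$ gives a homogeneous Clifford semigroup whose connecting morphisms are surjective with non-central kernels.

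\begin{corollary}
The structure semilattice of a homogeneous regular semigroup is homogeneous.
\end{corollary}

\begin{proof}
Only the trees and $\cU(M)$ need comment. A tree with $r$ cones at each point is $\cT_r(C)$ with $C$ trivial, so it is homogeneous by Proposition \ref{trees}. In $\cU(M)$, each finite subsemigroup lies in a copy of some $Q^{(n)}$, so any finite set of levels has an upper bound. Hence finite semilattices of levels lift to subsemilattices of $\cU(M)$, and isomorphisms between them are induced by automorphisms.
\end{proof}

Homogeneity in the unary signature is a weaker condition, and it allows elements of infinite order together with a non-trivial structure semilattice. Our proof of Lemma \ref{cent} uses periodicity, and we leave this case open.

\medskip
\noindent{\bf Open Problem.} Classify, modulo groups, the non-periodic completely regular semigroups which are homogeneous in the unary signature.

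\begin{thebibliography}{99}

\bibitem{CF} G. Cherlin and U. Felgner, Homogeneous finite groups, \emph{J. London Math. Soc.} (2) 62 (2000), 784--794.

\bibitem{CP} A. H. Clifford and G. B. Preston, \emph{The Algebraic Theory of Semigroups}, Vol.\ I, Amer. Math. Soc., 1961.

\bibitem{Droste} M. Droste, Structure of partially ordered sets with transitive automorphism groups, \emph{Mem. Amer. Math. Soc.} 57 (1985), no.\ 334.

\bibitem{DKT} M. Droste, D. Kuske and J. K. Truss, On homogeneous semilattices and their automorphism groups, \emph{Order} 16 (1999), 31--56.

\bibitem{FP} J. Fountain and M. Petrich, Completely $0$-simple semigroups of quotients, \emph{J. Algebra} 101 (1986), 365--402.

\bibitem{Hodges} W. Hodges, \emph{A Shorter Model Theory}, Cambridge University Press, 1997.

\bibitem{Howie} J. M. Howie, \emph{Fundamentals of Semigroup Theory}, Oxford University Press, 1995.

\bibitem{Imaoka} T. Imaoka, Free products with amalgamation of bands, \emph{Mem. Fac. Lit. Sci. Shimane Univ. Natur. Sci.} 10 (1976), 7--17.

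\bibitem{LW} A. H. Lachlan and R. E. Woodrow, Countable ultrahomogeneous undirected graphs, \emph{Trans. Amer. Math. Soc.} 262 (1980), 51--94.

\bibitem{PR} M. Petrich and N. R. Reilly, \emph{Completely Regular Semigroups}, Wiley, 1999.

\bibitem{QT} T. Quinn-Gregson, \emph{Homogeneity and $\aleph_0$-categoricity of semigroups}, PhD thesis, University of York, 2017.

\bibitem{QB} T. Quinn-Gregson, Homogeneous bands, \emph{Adv. Math.} 328 (2018), 623--660; arXiv:1611.09734.

\bibitem{QI} T. Quinn-Gregson, Homogeneity of inverse semigroups, \emph{Internat. J. Algebra Comput.} 28 (2018); arXiv:1706.00975.

\bibitem{QC} T. Quinn-Gregson, Homogeneous completely simple semigroups, \emph{Mathematika} 66 (2020); arXiv:1908.10665.

\bibitem{Schmerl} J. H. Schmerl, Countable homogeneous partially ordered sets, \emph{Algebra Universalis} 9 (1979), 317--321.

\end{thebibliography}

\end{document}
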